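# Lower bounds for the dimension of the singularity category, and rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a $d$-dimensional Cohen–Macaulay affine domain, or complete isolated singularity, over an uncountable algebraically closed field. We prove that if the singularity category of $R$ has dimension at most $d-2$, then $R$ is pseudo-rational; in characteristic zero it has rational singularities. This comes from a lower bound for the dimension in terms of the vanishing orders of canonical forms, which determines the dimension for a class of quotient singularities. We also give lower bounds in terms of the Loewy length and the order of the defining equations. Finally, we show that a noetherian ring of finite Krull dimension is quasi-excellent exactly when all its module-finite algebras have finite dimensional singularity categories.

## 1. Introduction

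Let $R$ be a commutative noetherian ring and $\mathsf D_{\rm sg}(R)$ its singularity category, due to Buchweitz [Bu] and Orlov [Or]. Two invariants record the size of this category. One is Rouquier's dimension [Ro], which counts the cones needed to build all objects from a single one. The other is the ideal $\operatorname{ann}_R\mathsf D_{\rm sg}(R)$ of elements that act as zero on every object.

Much is known about upper bounds for the dimension. It is finite for quasi-excellent rings of finite Krull dimension, by work of Iyengar and Takahashi [IT1] and Aoki [Ao]. Explicit bounds for isolated singularities were found by Ballard, Favero, and Katzarkov [BFK] for hypersurfaces, by Dao and Takahashi [DT] for Cohen–Macaulay rings, and by Liu [Liu] without the Cohen–Macaulay hypothesis. Liu's bound involves the Loewy length of $R/I$ for an ideal $I$ inside the annihilator. See Dey and Mifune [DM] for non-isolated singularities, and Hara [Ha] for rational ones.

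Lower bounds are scarcer. The Krull dimension is one for the bounded derived category [Mi], but not for the singularity category. Bergh, Iyengar, Krause, and Oppermann [BIKO] proved that $\dim\mathsf D_{\rm sg}(R)\ge c-1$ for a complete intersection of codimension $c$. Their argument uses a large ring of cohomology operators, and we know of no comparable bound for general isolated singularities.

This article asks what a small singularity category forces on the ring. In the first three theorems, $k$ is an uncountable algebraically closed field of arbitrary characteristic. Complete local $k$-algebras are assumed to have residue field $k$.

**Theorem 1.1** (see 4.3). *Let $R$ be a Cohen–Macaulay domain of dimension $d\geq2$ which is either a finitely generated $k$-algebra or a complete local $k$-algebra with an isolated singularity. If*
$$\dim\mathsf D_{\rm sg}(R)\le d-2,$$
*then $R$ is pseudo-rational. In particular, if $\operatorname{char}k=0$, then $R$ has rational singularities.*

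The smaller the dimension is, the milder the singularity has to be. The precise statement needs no Cohen–Macaulay hypothesis. Write $\omega_R$ for the canonical module.

**Theorem 1.2** (see 4.2). *Let $R$ be a domain of dimension $d\ge 2$ which is a finitely generated or a complete local $k$-algebra. Let $F$ be a prime divisor over $R$ whose center is a maximal ideal $\mathfrak m$, and let $j\geq0$ be an integer. If $\operatorname{ord}_F(\eta)<j\operatorname{ord}_F(\mathfrak m)$ for some $\eta\in\omega_R$, then*
$$\dim\mathsf D_{\rm sg}(R)\ge d-1-j.$$

For a Gorenstein rational singularity in characteristic zero, this reads $\dim\mathsf D_{\rm sg}(R)\geq d-1-\lceil\operatorname{lct}(\mathfrak m)\rceil$. The bound is attained in every dimension: an isolated Gorenstein quotient singularity over $\mathbb C$ that is not terminal has $\dim\mathsf D_{\rm sg}(R)=d-2$; see Example 4.8.

The closest earlier results deduce rational singularities from a noncommutative resolution. They are due to Stafford and Van den Bergh [SV] and to Dao, Iyama, Takahashi, and Vial [DITV]. Corollary 4.6 gives a result of this kind in every characteristic.

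Next, the Loewy length, which appears in the upper bounds, also gives a lower bound. Part (2) below applies to every singular complete local $k$-algebra, including artinian ones.

**Theorem 1.3** (see 5.1 and 5.2). *Let $R$ be a complete local $k$-algebra.*

1. *If $R$ is normal and Cohen–Macaulay of dimension $d\geq 2$, and $\boldsymbol x$ generates a minimal reduction of the maximal ideal, then*
$$\dim\mathsf D_{\rm sg}(R)\ge\min\{d-1,\ \ell\ell(R/\boldsymbol x)-2\}.$$
2. *If $R$ is a quotient of a power series ring in $n$ variables by a nonzero ideal of order $N\geq2$, then*
$$\dim\mathsf D_{\rm sg}(R)\ge\min\{n-1,\ \lfloor N/2\rfloor-1\}.$$

The proofs move a formal arc in a family. The method of producing ghost maps from a very general member of a family is due to Rouquier [Ro] and Oppermann [Op]. Testing a family against a top degree form goes back to Mumford [Mu]. The difficulty here is to show that a product of Kodaira–Spencer classes survives the passage to the singularity category. Lemma 4.1 does this by using the multiplication on the coordinate ring of the arc.

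Our last result is a converse to the finiteness theorem quoted above.

**Theorem 1.4** (see 6.2). *A commutative noetherian ring $R$ of finite Krull dimension is quasi-excellent if and only if $\dim\mathsf D_{\rm sg}(A)<\infty$ for every module-finite $R$-algebra $A$. It is also equivalent to require $\operatorname{ann}_A\mathsf D_{\rm sg}(A)\ne0$ for every such $A$ that is a domain.*

Iyengar and Takahashi [IT2] related the existence of generators to openness of the regular locus; see also [DLMO]. The additional point in Theorem 1.4 is that the annihilator controls the formal fibers. It follows too that Liu's comparison of $\operatorname{ann}_R\mathsf D_{\rm sg}(R)$ with the cohomological annihilator holds for every local ring; see Corollary 6.3.

## 2. Notation and Terminology

All rings are commutative and noetherian, apart from endomorphism rings. The field $k$ is uncountable and algebraically closed. A property holds at a *very general* closed point of a $k$-variety if it holds outside a countable union of proper closed subsets. Such points exist because $k$ is uncountable.

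**2.1. Singularity category.** Let $\mathsf D^f(R)$ be the bounded derived category of finitely generated modules, with shift $\Sigma$. Its quotient by the perfect complexes is $\mathsf D_{\rm sg}(R)$. We use three standard facts.

(a) A morphism of $\mathsf D^f(R)$ vanishes in $\mathsf D_{\rm sg}(R)$ exactly when it factors through a perfect complex. For any module $N$, such a morphism induces zero on $\operatorname{Tor}_i^R(-,N)$ for $i\gg0$.

(b) Every object of $\mathsf D_{\rm sg}(R)$ is a shift of a module. For a module $G$, the natural map $G\to\Sigma^n\Omega^nG$ to its shifted $n$-th syzygy is invertible in $\mathsf D_{\rm sg}(R)$.

(c) If $g\colon X\to\Sigma^iG$ is a morphism in $\mathsf D_{\rm sg}(R)$, then its composite with $\Sigma^iG\to\Sigma^{i+n}\Omega^nG$ comes from $\mathsf D^f(R)$ for $n\gg0$. Indeed, a fixed perfect complex has no nonzero maps to $\Sigma^{i+n}\Omega^nG$ for $n\gg 0$.

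**2.2. Dimension and coghost maps.** For an object $G$ of a triangulated category $\mathcal T$, let $\mathsf{thick}^p(G)$ consist of the objects built from $G$ using shifts, finite sums, summands, and at most $p-1$ cones. Then $\dim\mathcal T$ is the least $s\geq0$ with $\mathcal T=\mathsf{thick}^{s+1}(G)$ for some $G$.

A morphism $f$ is *$G$-coghost* if $\operatorname{Hom}(f,\Sigma^iG)=0$ for all $i$. A composite of $p$ such morphisms is zero whenever its target lies in $\mathsf{thick}^p(G)$; see [Ro, Lemma 4.11].

**2.3. Annihilators.** The ideal $\operatorname{ann}_R\mathsf D_{\rm sg}(R)$ consists of the $r\in R$ with $r\cdot\mathrm{id}_X=0$ for all $X\in \mathsf D_{\rm sg}(R)$. The *cohomological annihilator* $\operatorname{ca}(R)$ consists of the $r$ for which there is an $n$ with $r\operatorname{Ext}^n_R(M,N)=0$ for all finitely generated $M,N$. The Loewy length of an artinian local ring is denoted $\ell\ell(-)$.

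**2.4. Derivations.** Let $\rho\colon R\to V$ be a ring homomorphism and $\theta\colon R\to V$ a derivation. Make $V[\varepsilon]=V\oplus V\varepsilon$, with $\varepsilon^2=0$, an $R$-algebra by $r\mapsto\rho(r)+\theta(r)\varepsilon$. We write $[\theta]\in\operatorname{Ext}^1_R(V,V)$ for the class of
$$0\to V\xrightarrow{\ \varepsilon\ }V[\varepsilon]\to V\to0.$$
For $v\in V$, the class $[v\theta]$ is $[\theta]$ followed by multiplication by $v$.

**2.5. Canonical modules and divisors.** Let $R$ be a $d$-dimensional domain which is a finitely generated or a complete local $k$-algebra. Fix a dualizing complex $\omega_R^\bullet$ with lowest cohomology $\omega_R=\mathrm H^{-d}(\omega_R^\bullet)$. Thus an element $\eta\in\omega_R$ is a morphism $\Sigma^dR\to\omega_R^\bullet$.

Let $\pi\colon Y\to\operatorname{Spec}R$ be proper and birational, with $Y$ normal. Put $\omega_Y^\bullet=\pi^!\omega_R^\bullet$ and $\omega_Y=\mathrm H^{-d}(\omega_Y^\bullet)$; see [RD] for duality. A prime divisor $F$ on such a $Y$ is called a *prime divisor over $R$*, and $\pi(F)$ is its *center*. Each $\eta\in\omega_R$ is a rational section of $\omega_Y$, so it has an order $\operatorname{ord}_F(\eta)$ along $F$.

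The ring $R$ is *pseudo-rational* if it is normal and Cohen–Macaulay and $\mathrm H^0(Y,\omega_Y)=\omega_R$ for all such $Y$. Regular rings are pseudo-rational. In characteristic zero, pseudo-rational is the same as having rational singularities. See [LT].

## 3. Families of arcs and coghost maps

In this section $R$ is a finitely generated or a complete local $k$-algebra. We show that a bound on $\dim\mathsf D_{\rm sg}(R)$ forces products of Kodaira–Spencer classes to vanish.

**3.1.** Let $B$ be a smooth $k$-algebra which is a domain, and let $\partial_1,\dots,\partial_q$ be $k$-derivations of $B$. Let $A$ be either $B[[t]]$ or $B[t]/(t^h)$, and let $\rho\colon R\to A$ be a $k$-algebra homomorphism.

For a closed point $b$ of $\operatorname{Spec}B$, set $A_b=A\otimes_Bk(b)$. This is $k[[t]]$ or $k[t]/(t^h)$. Let $\widehat R$ be the completion of $R$ at the kernel of $R\to A_b\to k$. Letting $\partial_i$ act on coefficients, we get a ring homomorphism
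$$A\to A_b[\varepsilon],\qquad u\mapsto u(b)+(\partial_iu)(b)\,\varepsilon. \tag{1}$$
It makes $A_b[\varepsilon]$ an $\widehat R$-algebra, and so defines a derivation $\kappa_i\colon\widehat R\to A_b$.

We call $b$ *admissible* in either of two cases: $A_b$ has finite length; or $A_b$ is module-finite over $\widehat R$ and $\widehat R$ is regular at the kernel of $\widehat R\to A_b$.

**Lemma 3.2.** *Let $C$ be a complex of finite free $A$-modules. For very general $b$, the map $\mathrm H(C)\to\mathrm H(C\otimes_Bk(b))$ is surjective.*

*Proof.* The terms of $C$ are flat over $B$, and $k(b)$ has finite projective dimension over $B$. By the Künneth spectral sequence, it suffices to have $\operatorname{Tor}^B_{>0}(\mathrm H^i(C),k(b))=0$ for all $i$. So it is enough to show that a finitely generated $B[[t]]$-module $H$ satisfies $\operatorname{Tor}^B_{>0}(H,k(b))=0$ for all $b$ in a dense open set.

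Let $H_0$ be the $t$-power torsion of $H$, and put $H'=H/H_0$. Both $H_0$ and $H'/tH'$ are finitely generated over $B$, hence free on a dense open set. For $b$ in this set and $p>0$, we have $\operatorname{Tor}_p^B(H_0,k(b))=0$, and $t$ acts surjectively on $\operatorname{Tor}^B_p(H',k(b))$. The latter is a finitely generated $B[[t]]$-module, so it vanishes by Nakayama's lemma. ∎

**Proposition 3.3.** *Let $1\le p\le q$ and assume $\dim\mathsf D_{\rm sg}(R)<p$. If $b$ is very general and admissible, then*
$$[\kappa_1]\cdots[\kappa_p]\colon A_b\to\Sigma^pA_b$$
*is zero in $\mathsf D_{\rm sg}(\widehat R)$.*

*Proof.* Choose a module $G$ with $\mathsf D_{\rm sg}(R)=\mathsf{thick}^p(G)$. Write $D$ for duality with respect to a dualizing complex of $R$, and also for the induced duality over $\widehat R$.

For each $n\geq0$, choose a resolution $L_n$ of $D(\Omega^nG)$ by finite free $R$-modules. Take $b$ so that Lemma 3.2 holds for all the complexes $\operatorname{Hom}_R(L_n,A)$. Fix $i$ and $n$, and put $M=\Omega^nG\otimes_R\widehat R$.

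The map $A\to A_b$ factors through (1). Hence
$$\operatorname{Ext}^*_{\widehat R}(DM,A_b[\varepsilon])\to\operatorname{Ext}^*_{\widehat R}(DM,A_b)$$
is surjective. The ring $A_b[\varepsilon]$ is Gorenstein, local, and module-finite over $\widehat R$. So, up to a shift, $D$ turns the surjection $A_b[\varepsilon]\to A_b$ into the inclusion $A_b\cong\varepsilon A_b\subseteq A_b[\varepsilon]$. Therefore the restriction map
$$\operatorname{Ext}^*_{\widehat R}(A_b[\varepsilon],M)\to\operatorname{Ext}^*_{\widehat R}(A_b,M)$$
is surjective. This says that composition with $[\kappa_i]$ kills $\operatorname{Ext}^*_{\widehat R}(A_b,M)$. As $n$ was arbitrary, 2.1(c) shows that $[\kappa_i]$ is $\widehat G$-coghost in $\mathsf D_{\rm sg}(\widehat R)$, where $\widehat G=G\otimes_R\widehat R$.

By 2.2, it remains to see that $A_b\in\mathsf{thick}^p(\widehat G)$. Every $\widehat R$-module of finite length is extended from $R$, and so lies in $\mathsf{thick}^p(\widehat G)$. This settles the first admissible case.

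In the second case, $A_b$ is perfect at the kernel $\mathfrak p$ of $\widehat R\to A_b$. By [Liu, Lemma 4.1], there is an $r\notin\mathfrak p$ such that $A_b$ is a summand of $\Sigma^{-1}(A_b/rA_b)$ in $\mathsf D_{\rm sg}(\widehat R)$. The module $A_b/rA_b$ has finite length, so we are done. ∎

## 4. Lower bound for dimensions of the singularity category

The goal of this section is to prove Theorems 1.1 and 1.2. We begin with the lemma that detects nonzero morphisms in the singularity category.

**Lemma 4.1.** *Let $R$ be a ring and $V$ a module-finite $R$-algebra. Let $\mathfrak p$ be a prime such that $R_{\mathfrak p}$ is regular of dimension $c$ and $V_{\mathfrak p}$ is its residue field. If $\alpha\in\operatorname{Ext}^c_R(V,V)$ vanishes in $\mathsf D_{\rm sg}(R)$, then there is a $\xi\in\operatorname{Ext}^c_R(V,R)$ whose image in $\operatorname{Ext}^c_R(V,V)$ agrees with $\alpha$ after localizing at $\mathfrak p$.*

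*Proof.* Put $C=\operatorname{RHom}_R(V,R)$. The natural map $C\otimes^{\rm L}_RP\to\operatorname{RHom}_R(V,P)$ is invertible when $P$ is perfect. Since $\alpha$ factors through a perfect complex, it is the image of some $z\in\mathrm H^c(C\otimes_R^{\rm L}V)$.

Let $\iota\colon C\to C\otimes^{\rm L}_RV$ be induced by $R\to V$. Computing $C$ with an injective resolution of $R$, we see that it is a complex of $V$-modules. Multiplication therefore gives a morphism $\mu\colon C\otimes_R^{\rm L}V\to C$ with $\mu\iota=\mathrm{id}$. Set $\xi=\mu(z)$.

Write $K=V_{\mathfrak p}$. Since $R_{\mathfrak p}$ is regular, $C_{\mathfrak p}\cong\Sigma^{-c}K$. Thus $\mathrm H^c(\iota)_{\mathfrak p}$ is the isomorphism $K\to K\otimes_{R_\mathfrak p}K$, and $\mathrm H^c(\mu)_{\mathfrak p}$ is its inverse. Hence $\iota(\xi)$ and $z$ agree at $\mathfrak p$. Their images in $\operatorname{Ext}_R^c(V,V)$ are the image of $\xi$ and $\alpha$, respectively. ∎

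**Theorem 4.2.** *Let $R$ be a domain of dimension $d\geq2$ which is a finitely generated or a complete local $k$-algebra. Let $F$ be a prime divisor over $R$, and let $0\ne\eta\in\omega_R$.*

1. *Suppose the center of $F$ is a maximal ideal $\mathfrak m$. If $\operatorname{ord}_F(\eta)<j\operatorname{ord}_F(\mathfrak m)$ for an integer $j\geq0$, then $\dim\mathsf D_{\rm sg}(R)\geq d-1-j$.*
2. *Suppose $R$ is finitely generated over $k$; the center of $F$ may be arbitrary. If $\operatorname{ord}_F(\eta)<0$, then $\dim\mathsf D_{\rm sg}(R)\geq d-1$.*

*Proof.* In case (1), put $e=\operatorname{ord}_F(\mathfrak m)$. In case (2), put $e=j=0$. Let $a=\operatorname{ord}_F(\eta)$ and $p=d-1-j$. We may assume $p\geq1$. Supposing that $\dim\mathsf D_{\rm sg}(R)<p$, we prove $a\ge je$.

*Step 1: the family of arcs.* Let $F$ lie on $\pi\colon Y\to\operatorname{Spec}R$. By the dimension formula, $F$ is a $k$-variety of dimension $d-1$. Choose a dense open set $W\subseteq\operatorname{Spec}R$ over which $\pi$ is an isomorphism. A sufficiently small affine neighborhood $Y^\circ=\operatorname{Spec}T$ of the generic point of $F$ has the following properties.

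- The divisor $F\cap Y^\circ$ is defined by an element $t\in T$, and $Y^\circ\setminus F\subseteq\pi^{-1}(W)$.
- There are $y_1,\dots,y_{d-1}\in T$ such that $B=T/tT$ is étale over $k[y_1,\dots,y_{d-1}]$.
- The sheaf $\omega_Y$ is free on $Y^\circ$ with a generator $\eta_0$, and $\eta=t^au\,\eta_0$ for a unit $u\in T$.
- In case (1), $\mathfrak mT\subseteq t^eT$.

By étaleness, the $t$-adic completion of $T$ is isomorphic to $B[[t]]$ as a $k[y_1,\dots,y_{d-1}]$-algebra. Apply 3.1 to the resulting map $\rho\colon R\to B[[t]]$, with $\partial_i=\partial/\partial y_i$.

*Step 2: a single arc.* Fix a closed point $b\in\operatorname{Spec}B$, and write $V=A_b=k[[t]]$. The generic point of $\operatorname{Spec}V$ maps to a non-closed point of $\pi^{-1}(W)$. So its image in $\operatorname{Spec}R$ is not a closed point, and $V$ is module-finite over $\widehat R$.

Put $\widehat Y=Y\times_R\operatorname{Spec}\widehat R$ and $O=\mathcal O_{\widehat Y,b}$. The ring $O$ has the same completion as $\mathcal O_{Y,b}$. It is therefore regular, with parameters $t$ and $y_i-y_i(b)$. The finite morphism $\operatorname{Spec}V\to\widehat Y$ is a closed immersion. Its image $\Gamma$ is defined in $O$ by
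$$\mathfrak q=(y_1-y_1(b),\dots,y_{d-1}-y_{d-1}(b)).$$

Let $\mathfrak p$ be the kernel of $\widehat R\to V$. Since $\pi$ is an isomorphism over $W$, we have $\widehat R_{\mathfrak p}=O_{\mathfrak q}$. This ring is regular of dimension $d-1$, with residue field $K=V_{\mathfrak p}=k((t))$. In particular, every $b$ is admissible. From now on $b$ is very general.

The derivations $\kappa_i$ extend to $O$, and there $\kappa_i(y_l-y_l(b))=\delta_{il}$. The Koszul resolution of $V$ over $O$ shows that their classes form a basis of the exterior algebra $\operatorname{Ext}^*_O(V,V)$ in degree one. So the product $\gamma$ of these $d-1$ classes is a free generator of
$$\operatorname{Ext}_O^{d-1}(V,V)\cong\operatorname{Ext}^{d-1}_O(V,O)\cong V.$$

*Step 3: dividing the derivations.* We claim that $\kappa_i(\widehat R)\subseteq t^eV$. This is trivial in case (2). In case (1), we have $R=k\oplus\mathfrak m$ and $\rho(\mathfrak m)\subseteq t^eB[[t]]$, and $\partial_i$ preserves $t^eB[[t]]$. This proves the claim. So $\theta_i=t^{-e}\kappa_i$ is a derivation $\widehat R\to V$. Set
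$$\alpha=[\kappa_1]\cdots[\kappa_p]\,[\theta_{p+1}]\cdots[\theta_{d-1}]\in\operatorname{Ext}^{d-1}_{\widehat R}(V,V).$$
There are $j$ factors $[\theta_i]$, so $\alpha_{\mathfrak p}=t^{-je}\gamma$.

By Proposition 3.3, $\alpha$ vanishes in $\mathsf D_{\rm sg}(\widehat R)$. Lemma 4.1 now gives a morphism $\xi\colon V\to\Sigma^{d-1}\widehat R$ with $\xi_{\mathfrak p}=t^{-je}\gamma$ in $\operatorname{Ext}^{d-1}_{O_\mathfrak q}(K,O_{\mathfrak q})=K\gamma$.

*Step 4: duality.* Composing $\xi$ with $\eta$ gives a morphism $\eta\xi\colon V\to\Sigma^{-1}\omega^\bullet_{\widehat R}$. Grothendieck duality for $\widehat Y\to\operatorname{Spec}\widehat R$ yields
$$\operatorname{Hom}(V,\Sigma^{-1}\omega_{\widehat R}^\bullet)\cong\operatorname{Hom}(\mathcal O_\Gamma,\Sigma^{-1}\omega^\bullet_{\widehat Y})=\operatorname{Ext}^{d-1}_O(V,O\eta_0)=V\gamma\eta_0.$$
Duality is compatible with localization on the base. So at $\mathfrak p$ this isomorphism is the identification given by $\widehat R_{\mathfrak p}=O_{\mathfrak q}$, under which
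$$(\eta\xi)_{\mathfrak p}=t^{a-je}u\,\gamma\eta_0.$$
This element must lie in $V\gamma\eta_0$. Since $u$ maps to a unit of $V$, we conclude that $a\geq je$. ∎

**Corollary 4.3.** *Let $R$ be a Cohen–Macaulay domain of dimension $d\geq2$ which is either a finitely generated $k$-algebra or a complete local $k$-algebra with an isolated singularity. If $\dim\mathsf D_{\rm sg}(R)\le d-2$, then $R$ is pseudo-rational.*

*Proof.* We claim that $\operatorname{ord}_F(\eta)\geq0$ for all $\eta\in\omega_R$ and all prime divisors $F$ over $R$. In the finitely generated case this is Theorem 4.2(2). In the complete case it is Theorem 4.2(1) with $j=0$ when the center of $F$ is the closed point. Otherwise the center meets the regular locus, which is pseudo-rational.

For normal $Y$ the sheaf $\omega_Y$ is reflexive, so the claim gives $\mathrm H^0(Y,\omega_Y)=\omega_R$. Take for $Y$ the spectrum of the normalization $\overline R$. Then $\omega_R$ is an $\overline R$-module, so $\overline R\subseteq\operatorname{End}_R(\omega_R)=R$. Thus $R$ is normal. ∎

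**Remark 4.4.** Suppose $\operatorname{char}k=0$ and $R$ is Gorenstein with rational singularities. Let $\eta$ generate $\omega_R$ at a maximal ideal $\mathfrak m$. The log canonical threshold $\operatorname{lct}(\mathfrak m)$ is the minimum of $(1+\operatorname{ord}_F\eta)/\operatorname{ord}_F\mathfrak m$ over the divisors $F$ with center $\mathfrak m$. Theorem 4.2(1) therefore gives
$$\dim\mathsf D_{\rm sg}(R)\geq d-1-\lceil\operatorname{lct}(\mathfrak m)\rceil.$$

To obtain exact values, we combine this lower bound with a standard upper bound.

**Lemma 4.5.** *Let $M$ be a finitely generated $R$-module with $R$ as a direct summand. If $\operatorname{End}_R(M)$ has global dimension at most $g$, where $g\geq2$, then $\dim\mathsf D_{\rm sg}(R)\le g-2$.*

*Proof.* By 2.1(b), every object is a shift of a second syzygy $X$. The module $\operatorname{Hom}_R(M,X)$ is the kernel of a map between projective $\operatorname{End}_R(M)$-modules, so its projective dimension is at most $g-2$. Since $R$ is a summand of $M$, a projective resolution yields an exact sequence
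$$0\to M_{g-2}\to\cdots\to M_0\to X\to0$$
with each $M_i$ a summand of a finite sum of copies of $M$. Hence $X\in\mathsf{thick}^{g-1}(M)$. ∎

Combining Lemma 4.5 with Corollary 4.3 and with the case $j=1$ of Theorem 4.2 gives the following.

**Corollary 4.6.** *Let $R$ be a ring of the kind considered in Corollary 4.3. Assume that $\operatorname{End}_R(M)$ has global dimension at most $d$ for some finitely generated module $M$ with $R$ as a direct summand. Then $R$ is pseudo-rational.*

*If moreover $\operatorname{ord}_F(\eta)<\operatorname{ord}_F(\mathfrak m)$ for some $\eta\in\omega_R$ and some divisor $F$ centered at a maximal ideal $\mathfrak m$, then $\dim\mathsf D_{\rm sg}(R)=d-2$.* ∎

**Example 4.7.** Let $R$ be a standard graded normal domain over $k$ of dimension $d\geq2$, with $a$-invariant $a(R)$. Let $F$ be the exceptional divisor of the blow-up of the irrelevant ideal $\mathfrak m$. Then $\operatorname{ord}_F(\mathfrak m)=1$, and a homogeneous $\eta\in\omega_R$ of degree $i$ has order $i-1$. Hence
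$$\dim\mathsf D_{\rm sg}(R)\geq d-1+\min\{a(R),0\},$$
and the same holds for the completion of $R$.

For the Plücker cone over the Grassmannian $\mathrm{Gr}(l,n)$, the bound is $l(n-l)-n$. For a normal complete intersection of $c$ quadrics in at least $2c$ variables it is $c-1$, as in [BIKO].

**Example 4.8.** Let $G\subseteq\mathrm{GL}_d(\mathbb C)$, $d\geq2$, be a finite group acting freely away from the origin. Put $S=\mathbb C[x_1,\dots,x_d]$ and $R=S^G$. By Auslander's theorem [LW, Chapter 5], $\operatorname{End}_R(S)$ is the skew group ring, which has global dimension $d$. Corollary 4.6 gives
$$\dim\mathsf D_{\rm sg}(R)=d-2$$
in each of the following cases, and likewise for the completion.

1. The group $G$ lies in $\mathrm{SL}_d(\mathbb C)$ and $R$ is not terminal. Then a generator of $\omega_R$ has order zero along some divisor over the origin.
2. The ring $R$ is the $n$-th Veronese subring of $S$, with $n\geq d$. Then $a(R)=-1$.

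## 5. Comparison with the Loewy length

In this section we prove Theorem 1.3. The first part follows from Theorem 4.2 by the Čech argument of Lipman and Teissier [LT].

**Theorem 5.1.** *Let $(R,\mathfrak m)$ be a normal Cohen–Macaulay complete local $k$-algebra of dimension $d\geq2$. Assume $s=\dim\mathsf D_{\rm sg}(R)\le d-2$. If $\boldsymbol x=x_1,\dots,x_d$ generates a reduction of $\mathfrak m$, then $\mathfrak m^{s+2}\subseteq(\boldsymbol x)$.*

*In particular, if $c$ is the embedding dimension of $R$ minus $d$, then the multiplicity of $R$ is at most $\binom{c+s+1}{s+1}$.*

*Proof.* Let $\pi\colon Y\to\operatorname{Spec}R$ be the normalized blow-up of $\mathfrak m$, and write $\mathfrak m\mathcal O_Y=\mathcal O_Y(-E)$. Then $Y\setminus E$ is the punctured spectrum $U$. With $j=d-2-s$, Theorem 4.2(1) gives
$$\omega_R\subseteq\mathrm H^0(Y,\omega_Y(-jE)).$$

The open sets $Y_i$ on which $x_i$ generates $\mathcal O_Y(-E)$ cover $Y$. Take $y\in\mathfrak m^{s+2}$ and $\eta\in\omega_R$. Since $s+2+j=d$, the fraction $y\eta/(x_1\cdots x_d)$ is a section of $\omega_Y$ on $Y_1\cap\dots\cap Y_d$. It defines a class in $\mathrm H^{d-1}(Y,\omega_Y)$.

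The trace map $\mathrm R\pi_*\omega_Y\to\omega_R$ is the identity on $U$, and $\mathrm H^{d-1}(\operatorname{Spec}R,\omega_R)=0$. So our class restricts to zero in $\mathrm H^{d-1}(U,\omega_R)=\mathrm H^d_{\mathfrak m}(\omega_R)$. As $\boldsymbol x$ is regular on $\omega_R$, this means $y\eta\in(\boldsymbol x)\omega_R$. Since $\omega_R/(\boldsymbol x)\omega_R$ is faithful over $R/(\boldsymbol x)$, we get $y\in(\boldsymbol x)$.

Finally, the multiplicity of $R$ is the length of $R/(\boldsymbol x)$. This ring has embedding dimension $c$ and Loewy length at most $s+2$, which gives the stated bound. ∎

For the second part we use truncated arcs, and we detect morphisms on Tor.

**Theorem 5.2.** *Let $S=k[[z_0,\dots,z_{n-1}]]$, with maximal ideal $\mathfrak n$. Let $R=S/I$, where $0\neq I\subseteq\mathfrak n^N$ and $N\geq2$. Then*
$$\dim\mathsf D_{\rm sg}(R)\geq\min\{n-1,\ \lfloor N/2\rfloor-1\}.$$

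*Proof.* Increasing $N$, we may choose $f\in I$ of order exactly $N$. Put $h=\lfloor N/2\rfloor$ and $p=\min\{n-1,h-1\}$. We may assume $p\geq1$.

Apply 3.1 with $B=k[y_1,\dots,y_{n-1}]$, $A=B[t]/(t^h)$, and $\partial_i=\partial/\partial y_i$. The map $\rho$ is given by $z_0\mapsto t$ and $z_i\mapsto y_it$ for $i\geq1$. By Proposition 3.3, it suffices to show that $[\kappa_1]\cdots[\kappa_p]\ne0$ in $\mathsf D_{\rm sg}(R)$ whenever the initial form of $f$ does not vanish at $(1,b)$.

After a linear change of the $z_i$, we may assume $b=0$. Then
$$X:=A_b=S/J,\qquad J=(z_0^h,z_1,\dots,z_{n-1}),$$
and $C:=R/(z_1,\dots,z_{n-1})$ equals $k[[t]]/(t^N)$. Since $N-1\geq h$, the operator $\partial/\partial z_i$ induces a derivation $\theta_i\colon R\to X$ for each $i\ge1$. Moreover $\kappa_i=t\theta_i$.

Consider the homomorphism of graded-commutative $X$-algebras
$$\phi\colon\operatorname{Tor}^R(X,X)\to\operatorname{Tor}^C(X,X).$$
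We claim that for each $m\geq 0$ there is a $w_m\in\operatorname{Tor}^R_{2m}(X,X)$ such that $\phi(w_m)$ has zero annihilator in $X$.

Since $N\geq2h$, we have $f\in J^2$. Write $f=a_0z_0^h+\sum_{i\geq1}a_iz_i$ with all $a_i\in J$. By Tate [Ta, Theorem 4], $X$ is resolved over $Q=S/(f)$ by the divided power algebra $Q\langle E_0,\dots,E_{n-1},U\rangle$, in which
$$dE_0=z_0^h,\qquad dE_i=z_i\ \ (i\geq1),\qquad dU=\textstyle\sum_{i\geq0}a_iE_i.$$
Setting $z_i=0$ and $E_i=0$ for $i\geq1$ gives the Tate resolution $C\langle E_0,U\rangle$ of $X$ over $C$. Both differentials become zero after tensoring with $X$. So the class of $U^{(m)}$ in $\operatorname{Tor}^Q_{2m}(X,X)$ maps to a free generator of $\operatorname{Tor}^C_{2m}(X,X)\cong X$. Its image $w_m$ in $\operatorname{Tor}^R_{2m}(X,X)$ proves the claim.

Let $\beta_i$ be the degree $-1$ operator induced by $[\theta_i]$ on $\operatorname{Tor}^R(X,X)$ through the first variable. Choose a dg algebra resolution $L$ of $X$ over $R$. Then $\beta_i$ is the connecting map of the square-zero extension $X[\varepsilon]\otimes_RL\to X\otimes_RL$, so it is a derivation.

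For $l\geq1$, let $e_l\in\operatorname{Tor}_1^R(X,X)$ be the class of $z_l$. Then $\beta_i(e_l)=\delta_{il}$ and $\phi(e_l)=0$. By the Leibniz rule,
$$\beta_1\cdots\beta_p(e_1\cdots e_pw_m)\equiv\pm w_m\pmod{(e_1,\dots,e_p)}.$$
Hence $[\kappa_1]\cdots[\kappa_p]$ sends $e_1\cdots e_pw_m$ to an element whose image under $\phi$ is $\pm t^p\phi(w_m)$. This is nonzero because $p<h$. As $m$ is arbitrary, 2.1(a) shows that $[\kappa_1]\cdots[\kappa_p]$ is nonzero in $\mathsf D_{\rm sg}(R)$. ∎

**Example 5.3.** Let $R=S/\mathfrak n^N$ with $N\geq2$ and $n\geq N/2$. Minimal syzygies over $R$ have Loewy length at most $N-1$, so they lie in $\mathsf{thick}^{N-1}(k)$. Therefore
$$\lfloor N/2\rfloor-1\le\dim\mathsf D_{\rm sg}(R)\le N-2.$$
For these rings the dimension grows linearly with the Loewy length.

## 6. Annihilators of the singularity category and quasi-excellence

No ground field is assumed in this section. The main result is Theorem 1.4, and it rests on the following lemma. The behaviour of the cohomological annihilator under completion was studied earlier in [BHST] and [Ki].

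**Lemma 6.1.** *Let $A$ be a ring and $\widehat A$ its completion at a maximal ideal $\mathfrak n$. If $r\in\operatorname{ann}_A\mathsf D_{\rm sg}(A)$, then $A[1/r]$ and $\widehat A[1/r]$ are regular.*

*Proof.* For each prime $\mathfrak p$ of $A$, the element $r$ kills $\operatorname{Tor}_i^A(A/\mathfrak p,A/\mathfrak p)$ for $i\gg0$, by 2.1(a). So $A_{\mathfrak p}$ is regular when $r\notin\mathfrak p$. This proves the first assertion, and also the second when $r\notin\mathfrak n$.

Assume $r\in\mathfrak n$. Let $\mathfrak q$ be a prime of $\widehat A$ corresponding to a maximal ideal of $\widehat A[1/r]$. Then $W=\widehat A/\mathfrak q$ is a one-dimensional local domain in which $r\ne0$. The module $X=W/r^2W$ has finite length, so it is finitely generated over $A$. Hence $r$ kills
$$\operatorname{Tor}^A_i(X,W)=\operatorname{Tor}^{\widehat A}_i(X,W)\quad\text{for } i\gg0.$$

Put $T_i=\operatorname{Tor}_i^{\widehat A}(W,W)$. The sequence $0\to W\xrightarrow{r^2}W\to X\to0$ embeds $T_i/r^2T_i$ in $\operatorname{Tor}^{\widehat A}_i(X,W)$. Thus $rT_i=r^2T_i$ for $i\gg0$, and Nakayama's lemma gives $rT_i=0$. Localizing at $\mathfrak q$, we see that the residue field of $\widehat A_{\mathfrak q}$ has finite projective dimension. So $\widehat A_{\mathfrak q}$ is regular. ∎

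**Theorem 6.2.** *Let $R$ be a ring of finite Krull dimension. The following are equivalent.*

1. *$R$ is quasi-excellent.*
2. *$\dim\mathsf D^f(A)<\infty$ for every module-finite $R$-algebra $A$.*
3. *$\dim\mathsf D_{\rm sg}(A)<\infty$ for every module-finite $R$-algebra $A$.*
4. *$\operatorname{ann}_A\mathsf D_{\rm sg}(A)\neq0$ for every module-finite $R$-algebra $A$ which is a domain.*

*Proof.* (1)⇒(2): Each such $A$ is quasi-excellent of finite Krull dimension, so this is Aoki's theorem [Ao].

(2)⇒(3): Dimension does not increase under Verdier quotients.

(3)⇒(4): By [Liu, Theorem 4.6], when $\dim\mathsf D_{\rm sg}(A)$ is finite, the annihilator defines the singular locus of $A$. This locus does not contain the zero ideal of a domain.

(4)⇒(1): Let $\mathfrak p$ be a prime of $R$, and let $L$ be a finite extension of the fraction field of $R/\mathfrak p$. Choose a module-finite extension domain $A$ of $R/\mathfrak p$ with fraction field $L$, and an element $0\ne r\in\operatorname{ann}_A\mathsf D_{\rm sg}(A)$. By Lemma 6.1, $A[1/r]$ is regular. Since $\mathfrak p$ and $L$ are arbitrary, $R$ is J-2; see [St, Tag 07PC].

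Now let $\mathfrak m\supseteq\mathfrak p$ be a maximal ideal. Then
$$\widehat{R_{\mathfrak m}}\otimes_RL\cong\prod_{\mathfrak n}\widehat{A_{\mathfrak n}}\otimes_AL,$$
where $\mathfrak n$ runs over the maximal ideals of $A$ above $\mathfrak m$. Each factor is a localization of $\widehat{A_{\mathfrak n}}[1/r]$, and so is regular by Lemma 6.1. Thus the formal fibers of $R_{\mathfrak m}$ are geometrically regular. By [St, Tag 07PT], $R$ is a G-ring. A J-2 G-ring is quasi-excellent by definition. ∎

Liu [Liu, Proposition 1.2] proved the next equality for localizations of affine algebras and for equicharacteristic excellent local rings.

**Corollary 6.3.** *For every noetherian local ring $R$,*
$$\sqrt{\operatorname{ca}(R)}=\sqrt{\operatorname{ann}_R\mathsf D_{\rm sg}(R)}=\{r\in R\mid\widehat R[1/r]\text{ is regular}\}.$$

*Proof.* The first ideal is contained in the second by [Liu, Proposition 1.2(1)]. The second is contained in the third by Lemma 6.1.

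Suppose $\widehat R[1/r]$ is regular. The ideal $\operatorname{ca}(\widehat R)$ defines the singular locus of $\widehat R$, by [IT1] and [DLT]. So it contains a power of $r$. By faithful flatness, $\operatorname{ca}(\widehat R)\cap R\subseteq\operatorname{ca}(R)$. ∎

**Remark 6.4.** Module-finite algebras are needed in Theorem 6.2: a discrete valuation ring that is not excellent has zero singularity category. Corollary 6.3 is only a statement about radicals. We do not decide whether $\operatorname{ca}(R)=\operatorname{ann}_R\mathsf D_{\rm sg}(R)$ for every local ring.
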